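\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[Almost splitting above density one half]{An almost splitting theorem for Ricci flows with density above one half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, in high dimensions, a Ricci shrinker whose reduced volume exceeds $1/2$ by a fixed amount almost splits in all but $o(n)$ directions. The same holds for a closed manifold with $\Ric\ge n-1$ and more than half the volume of the sphere: $n-o(n)$ of its eigenvalues are equal to $(1+o(1))n$. The real projective space shows that $1/2$ is optimal there. For general Ricci flows, we bound the Fisher information of the heat kernel from below as long as the Nash entropy exceeds $-\log 2$.
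\end{abstract}

\section{Introduction}

The monotone quantities of Perelman \cite{P1} detect Euclidean geometry. Hein--Naber \cite{HN} and Bamler \cite{Bam20a} showed that a Ricci flow is regular at any point where the pointed entropy, or the Nash entropy, is at least $-\epsilon(n)$. Cheng--Zhang \cite{CZ} obtained the same conclusion when the reduced volume is at least $1-\epsilon(n)$, and Yokota \cite{YT} proved the matching gap theorem for ancient flows and shrinkers. The elliptic counterparts are due to Anderson \cite{An}, Colding \cite{Co} and Petersen \cite{Pe}. In particular, if $\Ric\ge n-1$ and the volume is within $\epsilon(n)$ of that of $\mathbb{S}^n$, then the first $n+1$ positive eigenvalues are close to $n$; see also Aubry \cite{Au}.

In these results the threshold depends on the dimension and is not explicit. One would like to know how far from the Euclidean value it really lies. A regularity theorem asserts two things: there are almost Euclidean coordinates, and the curvature is bounded. For the second assertion the round sphere is the natural candidate for the extremal model; compare \cite{CHI} and the conjecture recorded in \cite{BW}. We do not settle that problem. The present paper treats the first assertion. In high dimensions, almost all of the Euclidean coordinates turn out to survive all the way down to density one half.

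The Gaussian density $\Theta$ of a shrinker is its reduced volume based at the singular time. Its drift Laplacian satisfies $\lambda_1\ge 1/2$, and every eigenfunction with eigenvalue $1/2$ splits off a line \cite{XZ}. The notation is collected in Section 2.1, and eigenvalues are counted with multiplicity.

\begin{Theorem}\label{thm:shrinker}
For every $\epsilon>0$ there is an $n_0(\epsilon)$ such that the following is true. If $(M^n,g,f)$ is a complete gradient shrinking Ricci soliton with $n\ge n_0$ and
\[
\Theta(M)\ge \tfrac12+\epsilon,
\]
then $-\Delta_f$ has at least $(1-\epsilon)n$ eigenvalues in $[\frac12,\frac12+\epsilon]$.
\end{Theorem}

No curvature bound is assumed. By the Bochner formula, the corresponding normalized eigenfunctions satisfy $\int|\nabla^2\psi|^2\,d\nu\le\epsilon(\frac12+\epsilon)$, so they are almost linear. We refer to \cite{BF} for dimension-free consequences of the existence of such a function. The theorem has an elliptic version, which needs only a lower Ricci bound.

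\begin{Theorem}\label{thm:ricci}
For every $\epsilon>0$ there is an $n_0(\epsilon)$ such that the following is true. If $(M^n,g)$ is closed, $n\ge n_0$, $\Ric\ge (n-1)g$ and
\[
\Vol(M)\ge\left(\tfrac12+\epsilon\right)\Vol(\mathbb{S}^n),
\]
then $-\Delta$ has at least $(1-\epsilon)n$ eigenvalues in $[n,(1+\epsilon)n]$.
\end{Theorem}

\begin{Remark}
The constant $1/2$ in Theorem \ref{thm:ricci} is optimal, since $\mathbb{RP}^n$ has $\lambda_1=2(n+1)$. In Theorem \ref{thm:shrinker} the borderline example is the flat cone $\mathbb{R}^n/\{\pm1\}$, for which $\Theta=1/2$ and $\lambda_1=1$. Among smooth shrinkers, $\mathbb{RP}^n$ shows only that the threshold is at least $(2e)^{-1/2}\approx0.43$. The shrinker $\mathbb{S}^2$ shows that $n$ must be large, and $\mathbb{S}^2\times\mathbb{R}^{n-2}$ and $\mathbb{S}^2\times\mathbb{S}^{n-2}$ show that some exceptional directions must be allowed. Our proof gives no explicit $n_0$.
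\end{Remark}

On a general Ricci flow, splitting is measured by the Fisher metric of the heat kernel,
\[
g^F_{t,s}(z)=2(t-s)\int_M\frac{d_zK\otimes d_zK}{K}(z,t;y,s)\,dg_s(y).
\]
Bamler \cite{Bam20a} proved that $g^F_{t,s}\le g_t$. Chow--Koirala \cite{CK} constructed splitting maps from the eigenvalues of $g^F_{t,s}$ close to $1$, and showed that $g_t-g^F_{t,s}$ is small when the Nash entropy is close to $0$. The next result remains effective until the entropy reaches $-\log2$.

\begin{Theorem}\label{thm:flow}
For every $\epsilon\in(0,1)$ there are $c(\epsilon)>0$ and $n_0(\epsilon)$ such that the following is true. Let $(M^n,g_t)_{t\in[-1,0]}$ be a complete Ricci flow with bounded curvature, let $n\ge n_0$, and let $x\in M$. Then there is a $\tau\in[c,1]$ such that, for $r=2\epsilon\tau/n$,
\[
\frac1n\int_M\tr g^F_{-r,-\tau}\,d\nu_{x,0;-r}\ \ge\ 1+\frac{\N_{x,0}(1)}{\log2}-\epsilon .
\]
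\end{Theorem}

The measure $\nu_{x,0;-r}$ has variance $O(\epsilon\tau)$, uniformly in $n$, so this is a statement about points near $x$. At the vertex of $\mathbb{R}^n/\{\pm1\}$, the entropy equals $-\log2$ and the left side is $O(\epsilon)$.

Compactness theorems are not available as $n\to\infty$. We study instead the velocity of a Brownian bridge during the first $O(1/n)$ of its lifetime. The argument has three steps.
\begin{enumerate}[(1)]
\item The normalized velocity is a martingale $m_u$, essentially confined to the unit ball, and the entropy bounds $\int\E(1-|m_u|^2)\,du$.
\item The bridge is almost independent of the local geometry along its path. This gives a Hessian estimate, free of curvature terms, which says that $d\langle m\rangle\le2(1-|m|^2)^2\,du$ up to small errors. A martingale obeying this speed limit spends at least $\log 2$ in travelling from the center of the ball to its boundary.
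\item On a shrinker, a Poincar\'e inequality shows that $m_u$ moves orthogonally to its initial value. It therefore starts at the center of a smaller ball. Step (2) applies to that ball, unless its radius is zero.
\end{enumerate}

The use of the bridge velocity to represent entropy goes back to F\"ollmer; see \cite{Le}. Step (2) is modelled on stochastic localization \cite{El} and on the identity between information and mean square error \cite{GSV}. Hessian estimates for log-Lipschitz data on manifolds, under curvature assumptions, appear in \cite{FMS}.

We end with a consequence for the stability of Einstein singularity models.

\begin{Corollary}\label{cor:einstein}
Let $\epsilon>0$ and let $n$ be large, depending on $\epsilon$. A closed Einstein manifold with $\Ric=(n-1)g$ and $\Vol(M)\ge(\frac12+\epsilon)\Vol(\mathbb{S}^n)$ is either the round sphere, or has Morse index at least $(1-\epsilon)n$ for Perelman's $\nu$-entropy.
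\end{Corollary}

Here too $1/2$ is optimal, because $\mathbb{RP}^n$ is linearly stable.

\section{Preliminaries}

\subsection{Definitions}

All manifolds are connected. Matrices carry the Hilbert--Schmidt norm, and $C$ is an absolute constant unless a dependence is indicated.

A shrinker is normalized by $\Ric+\nabla^2f=g/2$ and $R+|\nabla f|^2=f$. We set
\[
\Theta=(4\pi)^{-n/2}\int_Me^{-f}\,dg,\qquad \Delta_f=\Delta-\nabla f\cdot\nabla .
\]
On a Ricci flow, $d\nu_{x,t;s}=K(x,t;\cdot,s)\,dg_s$ is the conjugate heat kernel measure, and the Nash entropy is
\[
\N_{x,t}(\tau)=-\int_M\log K(x,t;\cdot,t-\tau)\,d\nu_{x,t;t-\tau}-\frac n2\log(4\pi e\tau).
\]
With bounded curvature, it is nonpositive and nonincreasing in $\tau$ \cite{HN,Bam20a}. On the flow generated by any complete shrinker, $\log\Theta\le\N\le0$ \cite[\S3]{LW}.

We work in backward time $r\in(0,1]$ with a family of metrics $g^r$ and a diffusion $Z_r$ generated by $\Delta_{g^r}-\nabla^{g^r}f\cdot\nabla$. There are two types.
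\begin{enumerate}[(I)]
\item $g^r=g_{-r}$ is a complete Ricci flow with bounded curvature, $f=0$, and $Z_0=x$.
\item $g^r=rg$, where $g$ is complete, $\Ric+\nabla^2f\ge g/2$, and $\nu$ is the probability measure proportional to $e^{-f}dg$. In the time $\log r$, the process $Z$ is the stationary diffusion generated by $\Delta_f$.
\end{enumerate}
In both cases
\[
\T:=\Ric+\nabla^2f-\tfrac12\partial_rg^r\ge0,
\]
and $Z$ does not explode. For a shrinker, the process in (II) is the Brownian motion of the associated Ricci flow, up to the soliton diffeomorphisms.

Let $K(z,r;w,T)$ now denote the transition density of $Z$. For $r<T$, put $\alpha=\alpha(r,T)=\frac1{2(T-r)}$ and
\[
V_r^T=\nabla_z\log K(Z_r,r;Z_T,T),\qquad \Gamma_r^T=\nabla_z^2\log K(Z_r,r;Z_T,T),\qquad \Sigma^T_r=\Gamma^T_r+\alpha I .
\]
The Fisher information, its deficit and the total deficit are
\[
J(r,T)=\E|V^T_r|^2,\qquad D(r,T)=n-\frac{J(r,T)}{\alpha},\qquad \delta(T)=\int_0^T\alpha(r,T)D(r,T)\,dr .
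\]

\subsection{Brownian bridges}

We identify the tangent spaces along $Z$ with $\mathbb{R}^n$ by stochastic parallel transport. Let $\sqrt2\,W$ be the driving noise of $Z$, and let $W'$ be an auxiliary Brownian motion independent of $Z$. Let $\F_r$ be the filtration of $(Z,W')$, and let $\G^T_r=\F_r\vee\sigma(Z_T)$. Define $A_{r,\rho}$ by
\[
\partial_\rho A_{r,\rho}=-A_{r,\rho}\T_\rho,\qquad A_{r,r}=I .
\]
The matrix $AA^\top$ is nonincreasing in $\rho$, so $A$ is a contraction.

Conditioning on $Z_T$ is a Doob transform. By It\^o's formula and the Bochner formula, on $r<T$ we have
\begin{equation}\label{eq:ito}
dW=dB+\sqrt2\,V\,dr,\qquad d\log K=|V|^2dr+\sqrt2\langle V,dB\rangle,\qquad dV=\sqrt2\,\Gamma\,dB+\T V\,dr,
\end{equation}
where $(B,W')$ is a $\G^T$-Brownian motion. We use Bismut's formula \cite{EL,Th,CP} in the form
\begin{equation}\label{eq:bismut}
V^T_r=\E\Big[\sqrt2\,\alpha\int_r^TA_{r,\rho}\,dW_\rho\ \Big|\ \G^T_r\Big].
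\end{equation}
It is convenient to complete this integral to
\begin{equation}\label{eq:G}
G^{r,T}=\sqrt2\,\alpha\int_r^T\Big(A_{r,\rho}\,dW_\rho+(I-A_{r,\rho}A_{r,\rho}^\top)^{1/2}\,dW'_\rho\Big).
\end{equation}
By L\'evy's theorem, $G^{r,T}$ has law $N(0,\alpha I)$ given $\F_r$, and still $V^T_r=\E[G^{r,T}\mid\G^T_r]$. Jensen's inequality therefore bounds every convex function of $V^T_r$ in mean by its Gaussian value. In particular,
\begin{equation}\label{eq:fisher}
\E[V^T_r\otimes V^T_r\mid\F_r]\le\alpha I,\qquad\text{so that}\qquad 0\le D\le n .
\end{equation}
These moment bounds also hold at the exit times of $Z$ from compact sets. Hence the local martingales arising from \eqref{eq:ito} are martingales on compact subintervals of $(0,T)$. Thus $A_{r_1,r}V^T_r$ is a $\G^T$-martingale, and
\begin{equation}\label{eq:Jprime}
\partial_rJ=2\E|\Gamma|^2+2\E\,\T(V,V)\ge2\E|\Gamma|^2 .
\end{equation}
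Finally, interior parabolic estimates and the Harnack inequality allow us to differentiate integrals of $K$ against nonnegative data in $z$. Applied to $\int K=1$, this gives
\begin{equation}\label{eq:meanzero}
\E[\Gamma^T_r+V^T_r\otimes V^T_r\mid\F_r]=0 .
\end{equation}

\subsection{The Fisher deficit and the entropy}

\begin{Lemma}\label{lem:deficit}
If $\delta(T)\le Y$ and $0<r_1\le r\le T/2$, then
\[
D(r_1,T)\le\frac{4YT}{r_1},\qquad \int_{r_1}^{T/2}\E|\Sigma^T_\rho|^2\,d\rho\le\frac{D(r_1,T)}{T},\qquad n-\E|A_{r_1,r}|^2\le2D(r_1,T).
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:meanzero}, $\E\tr\Gamma=-J$, so $\E|\Gamma|^2=\E|\Sigma|^2+2\alpha J-n\alpha^2$. Since $\partial_r\alpha=2\alpha^2$, inequality \eqref{eq:Jprime} becomes
\[
\partial_r(D/\alpha)\le-2\alpha^{-2}\,\E|\Sigma|^2 .
\]
On $(0,T/2]$ we have $\frac1{2T}\le\alpha\le\frac1T$, and integration gives the second estimate. It also gives $D\ge D(r_1,T)/2$ on $(0,r_1]$, which implies the first.

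By \eqref{eq:bismut}, $J(r_1,T)/\alpha(r_1,T)$ is at most the average of $\E|A_{r_1,\rho}|^2$ over $\rho\in[r_1,T]$. The function $n-\E|A_{r_1,\rho}|^2$ is nonnegative and nondecreasing in $\rho$, and the third estimate follows.
\end{proof}

Fix a horizon $\tau\in(0,1]$. We measure the initial part of the bridge by the variable $u=nr/(2\tau)$, and we put
\begin{equation}\label{eq:normalize}
v_u=\sqrt{\frac{2\tau}n}\,V^\tau_r,\qquad \gamma_u=\frac{2\tau}n\,\Gamma^\tau_r,\qquad q(u)=\E|v_u|^2 .
\end{equation}
By \eqref{eq:Jprime}, $q'\ge2\E|\gamma_u|^2$. By \eqref{eq:G},
\begin{equation}\label{eq:chi}
|v_u|^2\le\Big(1-\frac{2u}n\Big)^{-1}\,\E\Big[\frac{\chi^2_n}{n}\ \Big|\ \G^\tau_r\Big],
\end{equation}
where $\chi_n^2$ is a chi-square variable with $n$ degrees of freedom. So for $u$ bounded and $n\to\infty$, each moment of $v_u$ stays bounded, and $(|v_u|^2-1)_+\to0$ in $L^2$.

In type (II), let $p_s$ be the heat kernel of $\Delta_f$ with respect to $\nu$. The laws of the quantities \eqref{eq:normalize} do not depend on $\tau$. If $y=Z_\tau$ and $s=\log(\tau/r)=\log(n/2u)$, then, in the metric $g$,
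\begin{equation}\label{eq:stationary}
v_u=u^{-1/2}\,\nabla\log p_s(y,\cdot)(Z_r),\qquad \gamma_u=u^{-1}\,\nabla^2\log p_s(y,\cdot)(Z_r).
\end{equation}

\begin{Lemma}\label{lem:entropy}
Let $T,\tau\in(0,1]$ and $0<U<n/2$.
\begin{enumerate}[(a)]
\item In type \textup{(I)}, $\delta(T)$ and $\int_0^U(1-q)\,du$ are at most $-\N_{x,0}(1)$.
\item On a shrinker, both quantities are at most $-\log\Theta$.
\item Let $M$ be closed, $f=0$, $\Ric\ge g/2$, and $\Vol(M)=\theta\Vol(S)$, where $S$ is the round sphere with $\Ric=g/2$. Then $\delta(T)\le C-\log\theta$. For fixed $U$ and $n\to\infty$, we have $\int_0^U(1-q)\,du\le-\log\theta+o(1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $(1-q)\,du=(\frac n{2\tau}-J)\,dr\le\alpha D\,dr$. For a Ricci flow, the second equation in \eqref{eq:ito} gives
\[
\int_{r_1}^{r_2}\alpha D\,dr=\E\,\N_{Z_{r_2},-r_2}(T-r_2)-\E\,\N_{Z_{r_1},-r_1}(T-r_1).
\]
Parts (a) and (b) follow from the bounds on $\N$ recalled in Section 2.1.

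For (c), let $\Lambda(s)=\iint p_s\log p_s\,d\nu\,d\nu$. The same equation gives $\int_0^rJ(\rho,T)\,d\rho=\Lambda(s)$ with $s=\log(T/r)$. As $s\to0$, we have $\Lambda(s)=\log\Vol(M)-\frac n2\log(4\pi es)+o(1)$. Therefore
\[
\delta(T)=\lim_{s\to0}\Big(-\frac n2\log(1-e^{-s})-\Lambda(s)\Big)=-\log\big(\theta\,\Theta(S)\big).
\]
By Stirling's formula, $\Theta(S)\to\sqrt{2/e}$. This proves the first bound.

Next, let $\phi=\cos\big(d(y,\cdot)/\sqrt{2(n-1)}\big)$. The Laplacian comparison theorem gives
\[
\int\phi\,p_s(y,\cdot)\,d\nu\ge a:=e^{-ns/(2(n-1))} .
\]
Bishop's inequality gives $\int e^{t\phi}d\nu\le\theta^{-1}e^{t^2/(2(n+1))}$, because the even moments of a coordinate on $\mathbb{S}^n$ are at most those of $N(0,\frac1{n+1})$. The variational formula for relative entropy, with $t=(n+1)a$, now yields
\[
\Lambda(s)\ge\tfrac12(n+1)a^2+\log\theta .
\]
For $s=\log(n/2U)$, the right side is $U+\log\theta+o(1)$. Since $\int_0^U(1-q)\,du=U-\Lambda(s)$, the second bound follows.
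\end{proof}

\section{Local estimates for the heat kernel}

Given $0<u_1<u_2$, with corresponding times $r_1<r_2$, let
\[
m_u=A_{r_1,r}\,v_u,\qquad u\in[u_1,u_2].
\]
This is a continuous $\G^\tau$-martingale with $m_{u_1}=v_{u_1}$ and $|m_u|\le|v_u|$. By \eqref{eq:ito}, the trace of its quadratic variation satisfies $d\langle m\rangle\le2|\gamma_u|^2du$. The following proposition is the main estimate of the paper. Its first part is an asymptotic equality at the vertex of $\mathbb{R}^n/\{\pm1\}$.

\begin{Proposition}\label{prop:hessian}
Given $0<u_1<u_2$, $Y<\infty$ and $\epsilon>0$, there are $c>0$ and $n_0$ with the following property. Consider a flow of type \textup{(I)} or \textup{(II)} with $n\ge n_0$ and $\delta(T)\le Y$ for all $T\in(0,1]$. Then there is a $\tau\in[c,1]$ such that
\begin{enumerate}
\item $|\gamma_u|\le(1-|m_u|^2)_++e_u$ for a.e.\ $u\in[u_1,u_2]$, where $e_u\ge0$ and $\int_{u_1}^{u_2}\E e_u^2\,du\le\epsilon$;
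\item $\E(1-|m_u|^2)_+\le1-q(u)+\epsilon$ for all $u\in[u_1,u_2]$.
\end{enumerate}
In type \textup{(II)}, these statements hold for every $\tau$.
\end{Proposition}

\begin{proof}
Fix a large integer $k$ and a large number $U\ge\max(2u_2,1)$. Below, $o(1)$ refers to $n\to\infty$ with $u_1,u_2,Y,k,U$ fixed.

Set $T=1/n$. Consider the $k$ numbers $u_0=U(u_2/u_1)^j$, $0\le j<k$, and for each of them let $\tau=1/(2u_0)$. Then $r=Tu/u_0$, and the $k$ intervals $[r_1,r_2]$ have disjoint interiors. We may therefore choose $u_0$ so that
\begin{equation}\label{eq:pigeon}
\int_{r_1}^{r_2}\alpha(r,T)D(r,T)\,dr\le\frac Yk .
\end{equation}
This determines $\tau$, which is bounded below independently of $n$. We have $r_2\le T/2$, and $T\le\tau/2$ for large $n$. Lemma \ref{lem:deficit} gives
\begin{equation}\label{eq:Dbound}
D(r_1,T)\le4Yu_0/u_1=o(n).
\end{equation}
From now on, $V$, $\Gamma$, $B$ and $\G$ refer to the horizon $\tau$. We fix $r\in[r_1,r_2]$ and write $\alpha=\alpha(r,T)$, $D=D(r,T)$ and $G=G^{r,T}$.

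\medskip
\noindent\underline{\textbf{Claim.}} \emph{If $\Xi$ is a square integrable, $\F_T$-measurable matrix with $\E[\Xi\mid\F_r]=0$, then}
\[
\E\big|\E[\Xi\mid\G_r]\big|^2\le\frac{2T}{\tau}\,\E|\Xi|^2 .
\]

\begin{proof}[Proof of the claim]
By martingale representation, $\Xi=\int_r^T(P_\rho\,dW_\rho+P'_\rho\,dW'_\rho)$ with $\F$-adapted integrands. The first equation in \eqref{eq:ito} gives
\[
\E[\Xi\mid\G_r]=\sqrt2\,\E\Big[\int_r^TP_\rho V_\rho\,d\rho\ \Big|\ \G_r\Big].
\]
Since $P_\rho$ is $\F_\rho$-measurable, \eqref{eq:fisher} gives $\E|P_\rho V_\rho|^2\le\tau^{-1}\E|P_\rho|^2$. The claim follows from the Cauchy--Schwarz inequality and the It\^o isometry.
\end{proof}

Put $\xi=V^T_r$, $\eta=G-\xi$ and $\Xi=\Sigma^T_r-\eta\otimes\eta$. Differentiating the semigroup identity
\[
K(z,r;y,\tau)=\int K(z,r;w,T)K(w,T;y,\tau)\,dw
\]
twice in $z$, we get $\Gamma_r+V_r\otimes V_r=\E[\Gamma^T_r+\xi\otimes\xi\mid\G_r]$. By the Markov property, $\E[\eta\mid\F_r,Z_T,Z_\tau]=0$. The mixed terms in $G\otimes G$ therefore drop out, and
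\begin{equation}\label{eq:hess}
\Gamma_r+V_r\otimes V_r=\E[G\otimes G-\alpha I\mid\G_r]+\E[\Xi\mid\G_r].
\end{equation}
Moreover, \eqref{eq:meanzero} shows that $\E[\Xi\mid\F_r]=0$.

\smallskip
\emph{The last term of \eqref{eq:hess}.} We have $\E|\eta|^2=\alpha D$. For $p=2n+4$,
\[
\|\eta\|_{L^p}^2\le4\|G\|^2_{L^p}\le4(n+p)\alpha\le28n\alpha .
\]
Splitting according to whether $|\eta|^2\le56n\alpha$, we obtain
\[
\E|\eta|^4\le56n\alpha^2D+(28n\alpha)^2\,2^{-n}\le C\alpha^2(nD+1).
\]
Now use the claim, the relation $du=\frac n{2\tau}dr$, the bound $\alpha\le1/T$, Lemma \ref{lem:deficit}, \eqref{eq:pigeon} and \eqref{eq:Dbound}. They give
\begin{align}\label{eq:error}
\int_{u_1}^{u_2}\E\Big|\frac{2\tau}n\E[\Xi\mid\G_r]\Big|^2du
&\le\frac{CT}{n}\int_{r_1}^{r_2}\Big(\E|\Sigma^T_r|^2+\alpha^2(nD+1)\Big)\,dr\\
&\le\frac{CY}k+o(1).\nonumber
\end{align}

\smallskip
\emph{The first term on the right of \eqref{eq:hess}.} Substituting $dW=dB+\sqrt2\,V\,d\rho$ in \eqref{eq:G}, we write $G=G_0+b$. Here $G_0$ has law $N(0,\alpha I)$ given $\G_r$, and
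\[
b=\frac1{T-r}\int_r^TA_{r,\rho}V_\rho\,d\rho .
\]
Since $A_{r,\rho}V_\rho$ is a martingale and $A$ is a contraction,
\[
\E[b\mid\G_r]=V_r,\qquad \sigma^2:=\E\big[|b-V_r|^2\mid\G_r\big]\le\E\big[|V_T|^2\mid\G_r\big]-|V_r|^2 .
\]
The conditional covariance of $b$ has norm at most its trace $\sigma^2$. By Bessel's inequality, $\E[G_0\otimes(b-V_r)\mid\G_r]$ has norm at most $\sqrt\alpha\,\sigma$. Hence \eqref{eq:hess} gives
\[
|\Gamma_r|\le\sigma^2+2\sqrt\alpha\,\sigma+\big|\E[\Xi\mid\G_r]\big| .
\]
Apply \eqref{eq:chi} at the time $T$, which corresponds to $u=u_0$. It shows that
\[
\frac{2\tau}n\sigma^2\le(1-|v_u|^2)_++\zeta_u,\qquad\text{where }\zeta_u\ge0\text{ and }\|\zeta_u\|_{L^2}=o(1).
\]
Also $\frac{2\tau}n\alpha\le1/u_0$ and $|m_u|\le|v_u|$. So the inequality in (1) holds with
\[
e_u=\zeta_u+2\sqrt{(1+\zeta_u)/u_0}+\frac{2\tau}n\big|\E[\Xi\mid\G_r]\big| .
\]
By \eqref{eq:error}, $\int\E e_u^2\,du\le C(u_2/U+Y/k)+o(1)$. This proves (1), once $U$ and $k$ are chosen large.

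For (2), note that $A=A_{r_1,r}$ is $\F_r$-measurable and $I-A^\top A\ge0$. By \eqref{eq:fisher}, Lemma \ref{lem:deficit} and \eqref{eq:Dbound},
\[
\E|v_u|^2-\E|m_u|^2\le\frac2n\,\E\tr(I-A^\top A)=o(1).
\]
Since $\E(|m_u|^2-1)_+=o(1)$, part (2) follows. The last sentence of the proposition holds by stationarity.
\end{proof}

The number $\log2$ comes from the next lemma. For $\kappa\in(0,1)$, define $\varphi_\kappa$ on $[0,\infty)$ by
\[
\varphi_\kappa(0)=\varphi_\kappa'(0)=0,\qquad \varphi_\kappa''(t)=\frac1{\max(1-t^2,\kappa)} .
\]
As $\kappa\searrow0$, these functions increase on $[0,1]$ to $\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)}$. Consequently,
\begin{equation}\label{eq:phi}
\lim_{\kappa\to0}\varphi_\kappa(1)=\log2,\qquad \varphi_\kappa(t)\le t^2\log2+\frac{(t^2-1)_+}{2\kappa}.
\end{equation}

\begin{Lemma}\label{lem:bellman}
Let $a\in(0,1]$, and let $(m_u)_{u\in[u_1,U]}$ be any continuous square integrable martingale in $\mathbb{R}^n$. Put $\varrho_u=(a-|m_u|^2)_+$, and suppose that $d\langle m\rangle\le2(\varrho_u+e_u)^2du$ with $e_u\ge0$. Then
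\[
\varphi_\kappa(1)\le\E\varphi_\kappa\Big(\frac{|m_{u_1}|}{\sqrt a}\Big)+\Big(1+\frac1{\kappa a(U-u_1)}\Big)\int_{u_1}^U\E\varrho_u\,du+\int_{u_1}^U\E\Big(2e_u+\frac{e_u^2}{\kappa a}\Big)du .
\]
\end{Lemma}

\begin{proof}
Let $\Psi(m)=\varphi_\kappa(|m|/\sqrt a)$. Since $\varphi''_\kappa$ is nondecreasing, $\varphi_\kappa'(t)/t\le\varphi_\kappa''(t)$. Thus $\Psi$ is $C^2$, and its Hessian lies between $0$ and $I/\max(\varrho,\kappa a)$. It\^o's formula gives, for each $u$,
\[
\E\Psi(m_u)\le\E\Psi(m_{u_1})+\int_{u_1}^U\E\Big(\varrho+2e+\frac{e^2}{\kappa a}\Big).
\]
On the other hand, $\Psi(m_u)\ge\varphi_\kappa(1)-\varrho_u/(\kappa a)$, because $\varphi_\kappa'\le1/\kappa$ on $[0,1]$. Average over $u\in[u_1,U]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
We may assume that $\delta:=-\N_{x,0}(1)\le\log2$. Take $u_1=\epsilon$. Choose $\kappa$ with $\varphi_\kappa(1)\ge\log2-\epsilon/10$, and then $u_2$ with $\kappa(u_2-u_1)\ge10/\epsilon$. By Lemma \ref{lem:entropy}(a), Proposition \ref{prop:hessian} applies with $Y=\log2$ and with an error parameter as small as we like in terms of $\epsilon$.

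Apply Lemma \ref{lem:bellman} with $a=1$ and $U=u_2$. Using \eqref{eq:phi}, \eqref{eq:chi} and Lemma \ref{lem:entropy}(a), we obtain, for large $n$,
\[
q(\epsilon)\log2\ge\log2-\delta-\epsilon/2 .
\]
The left side of the inequality in the theorem equals $(1-2\epsilon/n)\,q(\epsilon)$. This completes the proof.
\end{proof}

\section{The proofs of Theorems \ref{thm:shrinker} and \ref{thm:ricci}}

\subsection{Setting up the contradictory sequence}

Suppose that one of the two theorems fails for some $\epsilon>0$. In the case of Theorem \ref{thm:ricci}, rescale so that $\Ric\ge g/2$, and recall that Lichnerowicz's theorem supplies the lower end of the interval. We obtain a sequence of spaces of type (II) with $n=n_i\to\infty$. By Lemma \ref{lem:entropy}, there are constants $Y<\infty$ and $\delta<\log2$ such that
\begin{equation}\label{eq:hyp}
\delta(T)\le Y,\qquad \limsup_{i\to\infty}\int_0^U(1-q)\,du\le\delta\quad\text{for every fixed }U .
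\end{equation}
Let $N(\epsilon')$ be the number of eigenvalues of $-\Delta_f$ in $[\frac12,\frac12+\epsilon']$. To reach a contradiction, it is enough to prove that along a subsequence
\begin{equation}\label{eq:goal}
\liminf_{i\to\infty}N(\epsilon')/n\ge1\qquad\text{for every }\epsilon'>0 .
\end{equation}

We suppress the index $i$ and take $\tau=1$. We write $y=Z_1$, $Z^u=Z_{2u/n}$ and $p^u=p_{\log(n/2u)}$. Unless stated otherwise, derivatives of $p^u(y,z)$ are taken in $z$ with respect to $g$. The norm of $L^k(\nu\otimes\nu)$ is $\|\cdot\|_k$. Under $\PP$, the pair $(y,Z^u)$ has law $p^u\,\nu\otimes\nu$, and inside $\E$ the symbol $p^u$ means $p^u(y,Z^u)$.

We use three standard consequences of $\Ric+\nabla^2f\ge g/2$; see \cite{BGL,BL}.
\begin{itemize}
\item The measure $\nu$ has spectral gap at least $1/2$.
\item We have $\int|\nabla^2\psi|^2d\nu\le\int\big((\Delta_f\psi)^2-\frac12|\nabla\psi|^2\big)d\nu$.
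\item Each measure $\mu=p_s(y,\cdot)\nu$ satisfies $\int|\Phi-\int\Phi\,d\mu|\,d\mu\le C\int|\nabla\Phi|\,d\mu$.
\end{itemize}

\subsection{Uniform moment estimates}

\begin{Lemma}\label{lem:moments}
Fix an integer $k\ge1$ and $U>0$. For large $i$ and all $u\le U$,
\[
\E(p^u)^k\le e^{C(k)u},\qquad \E(p^u-1)^2\le C(U)\,u,\qquad \|\nabla p^u\|_k\le C(k,U)\sqrt u .
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:ito}, for $u'<u$ we have
\[
\log p^u-\log p^{u'}=\sqrt2\int_{u'}^u\langle v,d\hat B\rangle+\int_{u'}^u|v|^2,
\]
where $\hat B$ is a Brownian motion in the variable $u$. Put $b=4k^2+2k$. The Cauchy--Schwarz inequality and the exponential supermartingale give
\[
\E\big(p^u/p^{u'}\big)^k\le\Big(\E\exp\Big(b\int_0^u|v|^2\Big)\Big)^{1/2}.
\]
By Jensen's inequality and \eqref{eq:chi}, the right side is at most $(1-4bu/n)^{-n/4}\le e^{2bu}$ for large $n$. By ergodicity, $p^{u'}\to1$ in probability as $u'\to0$. Fatou's lemma now gives the first bound.

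The second bound follows from the first, since $\E p^u=\|p^u\|_2^2\ge1$. The third follows from $\|\nabla p^u\|_k^k=u^{k/2}\,\E\big[(p^u)^{k-1}|v_u|^k\big]$.
\end{proof}

In particular, the spectrum is discrete. Let $\frac12\le\lambda_1\le\lambda_2\le\cdots$ be the positive eigenvalues, with orthonormal eigenfunctions $\psi_j$, and set
\[
F(u)=\frac{\|\nabla p^u\|_2^2}{u}=\frac2n\sum_{j\ge1}\lambda_j\Big(\frac{2u}n\Big)^{2\lambda_j-1}.
\]
This function is nondecreasing, convex in $\log u$, and uniformly bounded on $(0,1]$. After passing to a subsequence, $F$ converges pointwise on $(0,1]$ to a function $F_\infty$. Let $q_0=F_\infty(0+)$. For $u\le1$,
\[
F(u)\le(1+2\epsilon')\frac{N(\epsilon')}n+u^{2\epsilon'}F(1),
\]
and so $\liminf N(\epsilon')/n\ge q_0/(1+2\epsilon')$. As $N$ is nondecreasing in $\epsilon'$, \eqref{eq:goal} will follow once we show that $q_0\ge1$.

\subsection{Concentration of the initial velocity}

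Fix a large number $L$. Since $q$ is nondecreasing, \eqref{eq:hyp} gives $L(1-q(L))\le\delta+o(1)$. Also $q(2L)\le1+o(1)$ and $q'\ge2\E|\gamma|^2$. For large $i$, there is thus a $u_2\in[L,2L]$, depending on $i$, with
\begin{equation}\label{eq:goodlevel}
u_2\,\E|\gamma_{u_2}|^2\le2/L .
\end{equation}
Let $u_1>0$ be small, and let $m_u$, $u\in[u_1,u_2]$, be the martingale of Section 3. We write $o_*$ for a quantity which tends to $0$ when first $i\to\infty$ and then $u_1\to0$, with $L$ fixed. For example, $F(u)=q_0+o_*$ uniformly for $u_1^2/(2L)\le u\le eu_1$. By convexity, $u_1F'(u_1)\le F(eu_1)-F(u_1)$. Therefore, with $s_1=\log(n/2u_1)$,
\begin{equation}\label{eq:smallhess}
\frac{\|\nabla^2p^{u_1}\|_2^2}{u_1}\le\frac1{u_1}\sum_j\lambda_j\big(\lambda_j-\tfrac12\big)e^{-2\lambda_js_1}=\tfrac12u_1F'(u_1)=o_* .
\end{equation}

\begin{Proposition}\label{prop:conc}
Uniformly for $u\in[u_1,u_2]$, we have
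\[
\E\big|\langle m_u,m_{u_1}\rangle-q_0\big|\le CL^{-1/2}+o_* .
\]
\end{Proposition}

\begin{proof}
\emph{Step 1: replacing $m_{u_1}$ by an almost parallel field.} Let $\beta=u_1/u_2$, and let $A$ be the damped transport $A_{r_1,r_2}$. Define
\[
w_u=(\beta u)^{-1/2}\,\nabla p^{\beta u}(y,Z^u),\qquad u\in[u_1,u_2].
\]
Let $\PP_0$ be the law under which $y$ has distribution $\nu$ and is independent of the path up to $u_2$. On the $\sigma$-field generated by $y$ and this path, $d\PP=p^{u_2}\,d\PP_0$.

The function $p^{\beta u}(y,\cdot)$ solves the same backward equation as $p^u(y,\cdot)$. The commutation formula for the gradient of the semigroup \cite{EL} gives $\E_0[Aw_{u_2}\mid y,\F_{r_1}]=w_{u_1}$. Since $A$ is a contraction,
\[
\E_0|w_{u_2}-A^\top w_{u_1}|^2\le F(u_1)-F(\beta u_1)=o_* .
\]
The spectral decomposition gives
\[
\E_0\big|w_{u_1}-p^{u_1}v_{u_1}\big|^2=F(u_1)-2F(\sqrt\beta\,u_1)+F(\beta u_1)=o_* .
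\]
By Lemma \ref{lem:moments}, both differences are bounded in $L^8(\PP_0)$, so they are $o_*$ in $L^4(\PP_0)$. The density $p^{u_2}$ is bounded in $L^2(\PP_0)$ in terms of $L$, so they are $o_*$ in $L^2(\PP)$. The same lemma, with interpolation, shows that $(p^{u_1}-1)v_{u_1}$ is $o_*$ in $L^2(\PP)$. We conclude that
\begin{equation}\label{eq:parallel}
\E|w_{u_2}-A^\top m_{u_1}|^2=o_* .
\end{equation}
Now $\langle m_{u_2},m_{u_1}\rangle=\langle v_{u_2},A^\top m_{u_1}\rangle$. By \eqref{eq:parallel}, this is $o_*$-close in $L^1(\PP)$ to $\Phi(y,Z^{u_2})$, where
\[
\Phi=(u_1u_2)^{-1/2}\,\langle\nabla\log p^{u_2},\nabla p^{u_1}\rangle .
\]

\emph{Step 2: concentration in $z$.} By \eqref{eq:stationary}, at $(y,Z^{u_2})$ we have
\[
|\nabla\Phi|\le\sqrt{u_2}\,|\gamma_{u_2}|\,|w_{u_2}|+u_1^{-1/2}\,|v_{u_2}|\,|\nabla^2p^{u_1}| .
\]
By \eqref{eq:goodlevel} and \eqref{eq:parallel}, the first term has mean at most $CL^{-1/2}+o_*$. By \eqref{eq:smallhess} and Lemma \ref{lem:moments}, the second has mean at most
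\[
\big(\E[p^{u_2}|v_{u_2}|^2]\big)^{1/2}\,u_1^{-1/2}\,\|\nabla^2p^{u_1}\|_2=o_* .
\]
Given $y$, the law of $Z^{u_2}$ is a heat kernel measure. Put $h(y)=\E[\Phi\mid y]$. The $L^1$-Poincar\'e inequality gives $\E|\Phi-h(y)|\le CL^{-1/2}+o_*$. Since $m$ is a martingale in a filtration containing $y$, conditioning yields
\begin{equation}\label{eq:hy}
\E\big|\langle m_u,m_{u_1}\rangle-h(y)\big|\le CL^{-1/2}+o_*\qquad\text{for all }u\in[u_1,u_2].
\end{equation}

\emph{Step 3: concentration in $y$.} Write $p=p^{u_1}$, and set
\[
h_1(y)=\frac1{u_1}\int|\nabla p(y,\cdot)|^2\,d\nu=\E\big[p\,|v_{u_1}|^2\mid y\big],\qquad h_2(y)=\frac1{2u_1}\int(p(y,\cdot)-1)^2\,d\nu .
\]
Taking $u=u_1$ in \eqref{eq:hy} and using Lemma \ref{lem:moments}, we get $\E|h-h_1|\le CL^{-1/2}+o_*$. Next,
\[
h_1-h_2=\frac1{u_1}\sum_j\big(\lambda_j-\tfrac12\big)e^{-2\lambda_js_1}\psi_j(y)^2\ge0,
\]
and the mean of this function is $o_*$ by \eqref{eq:smallhess}. Hence $\E h_2=F(u_1)+o_*=q_0+o_*$.

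The kernel $p$ is symmetric. So \eqref{eq:fisher}, written in the metric $g$, gives $\int(\partial_ep)^2p^{-1}\,d\nu(z)\le2u_1/n$ for every unit vector $e\in T_yM$. Since $\nabla h_2=u_1^{-1}\int(p-1)\nabla_yp\,d\nu(z)$, the Cauchy--Schwarz inequality and Lemma \ref{lem:moments} give
\[
\int|\nabla h_2|^2\,d\nu\le\frac2{nu_1}\,\E(p-1)^2\le\frac Cn .
\]
By the spectral gap, the variance of $h_2$ tends to zero. Thus $\E|h-q_0|\le CL^{-1/2}+o_*$, and the proposition follows from \eqref{eq:hy}.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorems \ref{thm:shrinker} and \ref{thm:ricci}]
It remains to show that $q_0\ge1$. Suppose instead that $a:=1-q_0>0$. Fix $\kappa\in(0,1)$ and $U>1$, and take $L>U$ in the previous subsection. Consider the martingale $m'_u=m_u-m_{u_1}$ on $[u_1,U]$, which starts at the origin. Let
\[
\omega_u=|m_u|^2-|m'_u|^2-q_0=2\big(\langle m_u,m_{u_1}\rangle-q_0\big)-\big(|m_{u_1}|^2-q_0\big).
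\]
Proposition \ref{prop:conc} bounds $\omega_u$ in $L^1$, and \eqref{eq:chi} bounds it in $L^4$. By interpolation,
\[
\|\omega_u\|_{L^2(\PP)}\le CL^{-1/6}+o_* .
\]
The function $\varrho_u=(a-|m'_u|^2)_+$ differs from $(1-|m_u|^2)_+$ by at most $|\omega_u|$. Apply Proposition \ref{prop:hessian} on $[u_1,U]$. Together with \eqref{eq:hyp}, it gives
\[
d\langle m'\rangle\le2\big(\varrho_u+e_u+|\omega_u|\big)^2du,\qquad \int_{u_1}^U\E e_u^2\,du=o_*,
\]
and
\[
\int_{u_1}^U\E\varrho_u\,du\le\delta+CUL^{-1/6}+o_* .
\]
We insert these bounds in Lemma \ref{lem:bellman} for $m'$. Then we let $i\to\infty$, $u_1\to0$ and $L\to\infty$, in this order. The result is
\[
\varphi_\kappa(1)\le\Big(1+\frac1{\kappa aU}\Big)\delta .
\]
Letting $U\to\infty$ and then $\kappa\to0$, we get $\log2\le\delta$, contrary to the choice of $\delta$. Hence $q_0\ge1$, which gives \eqref{eq:goal} and proves both theorems.
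\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:einstein}]
We may assume that $\epsilon<1/2$. On an Einstein manifold with $\Ric=(n-1)g$, the second variation of the $\nu$-entropy is positive definite on the span of the tensors $\psi g$ with $-\Delta\psi=\lambda\psi$ and $n<\lambda<2(n-1)$; see \cite{CHI,CH}. If $M$ is not the round sphere, then $\lambda_1>n$ by Obata's theorem. For large $n$, Theorem \ref{thm:ricci} provides at least $(1-\epsilon)n$ such eigenfunctions.
\end{proof}

\end{document}
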